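# A finitely presented simple group that is not 3/2-generated, and simple groups of every spread

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call $y$ a *mate* of $x\in G$ if $\langle x,y\rangle=G$. The *spread* $s(G)$ is the supremum of those $k\ge0$ for which any $k$ non-trivial elements have a common mate. The *uniform spread* $u(G)\le s(G)$ is defined likewise, with the mate taken from one conjugacy class fixed in advance. The group is *$\frac32$-generated* if $s(G)\ge1$, and then all its proper quotients are cyclic.

**Known results.** Burness, Guralnick and Harper [BGH] proved that a finite group with all proper quotients cyclic has $s\ge2$. Donoven and Harper [DH] asked whether an infinite group can

- be 2-generated, with all proper quotients cyclic, and have $s=0$ (their Question 1);
- have $s=1$ (Question 2);
- have $s>0$ and $u=0$ (Question 4).

Cox [Cox] answered Question 1 with the groups $\mathrm{Alt}(\mathbb Z)\rtimes k\mathbb Z$ for $k\ge3$. These map onto $\mathbb Z$ and are not finitely presented. For $k=1,2$ he proved $2\le u\le s\le9$.

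Guba [Gu] and Osin–Thom [OT] constructed finitely generated simple groups that are not 2-generated, using infinite presentations. For finitely presented simple groups the results so far have been positive. Thompson's groups $V$ [DH] and $T$ [BHS] are $\frac32$-generated. In 2026 Bleak, Donoven, Harper and Hyde [BDHH] proved the same for all finitely generated simple vigorous groups.

I know of no earlier finitely presented example for Question 1, and no earlier answer to Question 2 or 4.

**New results.**

**Theorem A.** *There is a finitely presented, torsion-free, 2-generated simple group $\Gamma$ that is not $\frac32$-generated. In fact there are a proper subgroup $W<\Gamma$ and $1\ne x\in W$ such that $\langle x,y\rangle$ is free of rank two for every $y\notin W$.*

**Theorem B.** *For all $u\le s$ in $\{0,1,2,\dots,\infty\}$ there is an infinite, torsion-free, 2-generated simple group $G$ with $u(G)=u$ and $s(G)=s$.*

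Theorem A strengthens Cox's main theorem by making the example both simple and finitely presented. Theorem B determines all possible pairs $(u,s)$ and so answers Questions 2 and 4. Its groups are not claimed to be finitely presented. The two proofs are independent and use separate notation.

## 2. Proof of Theorem A

We build a group acting on a tree with a prescribed local action, in the spirit of Burger–Mozes, Le Boudec and Smith. The local action preserves a linear order, which obstructs $\frac32$-generation. The groups supported on half-trees are self-similar, which gives finite presentability.

Groups act on the left, and $A\wr_XB=(\bigoplus_XA)\rtimes B$. We use standard facts about Thompson's groups $F$ and $T$ [CFP, Br].

### 2.1 The local group

Let $\Omega=\mathbb Z[\frac12]\cap(0,1)$ and $o=\frac12$.

**Lemma 1.** *There is a finitely presented perfect group $P\ge F$ of order-preserving permutations of $\Omega$ in which the stabiliser $K$ of $o$ is isomorphic to $P\times P$.*

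*Proof.* A point is *singular* for a homeomorphism $f$ of $[0,1]$ if $f$ agrees with no element of $F$ near it. Put $L_p(t)=p+2(t-p)$. Let $P$ consist of the increasing homeomorphisms $f$ that preserve the dyadic rationals, have finitely many singular points, all dyadic, and satisfy $fL_p=L_{f(p)}f$ near each dyadic $p$. This is a point stabiliser in the group $T\mathcal A$ of Belk, Hyde and Matucci [BHM]. Cutting at $o$ and rescaling gives $K\cong P\times P$.

A one-sided germ at a fixed dyadic point extends uniquely to a homeomorphism of $(0,\infty)$ commuting with doubling. Conjugate by the map sending each $[2^n,2^{n+1}]$ affinely onto $[n,n+1]$. This identifies the group of one-sided germs with the lift $\overline T$ of $T$ to $\mathbb R$. The germs of $F$ become the central subgroup $\langle\zeta\rangle$ of integer translations. Each one-sided germ is realised by an element supported in a small one-sided neighbourhood and having no other singular point.

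Thus $P$ is a *finite germ extension* of $F$: elements have finitely many singular points, those with none form $F$, and every singular germ is realised by an element with just one singular point. By [BHM, Theorem 1.1], such a group has type $\mathrm F_\infty$ provided that:

1. $F$ and its stabilisers of finite sets of singular points have type $\mathrm F_\infty$;
2. $F$ has finitely many orbits on $n$-tuples of singular points, for each $n$;
3. at each singular point the germ group of $F$ is normal in that of $P$, with quotient of type $\mathrm F_\infty$.

All three hold. The stabilisers are direct powers of $F$, the group $F$ is transitive on increasing $n$-tuples in $\Omega$, and the quotients are $T$ or $T\times T$. So $P$ is finitely presented.

Since $T$ is perfect, $\zeta$ generates the abelianisation of $\overline T$. Since $\zeta$ has an $n$th root for every $n$, this abelianisation is trivial. Let $P_p^+$ consist of the elements of $P$ compactly supported in $[p,1)$ and singular at most at $p$. Define $P_p^-$ similarly using $(0,p]$. Each maps onto $\overline T$ with kernel isomorphic to $F'$, so each is perfect. Also $F'\le P_0^+$.

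These subgroups generate $P$. Indeed, if $p\in\Omega$ is singular for $f$, multiply $f$ by an element of $F'$ so that it fixes $p$, and then by elements of $P_p^\pm$ to make its germ at $p$ trivial. After removing all interior singular points and both endpoint germs, we reach $F'$. Hence $P$ is perfect. ∎

Since $P\ge F$, it is primitive and has three orbits on $\Omega^2$. The stabilisers of any two distinct points generate $P$. The group $K$ is finitely presented and perfect, and it acts faithfully on $Z=\Omega\setminus\{o\}$ with two orbits.

### 2.2 A self-similar group

The following recursion adapts one of P. M. Neumann [Ne]. Let $K$ act on the rooted tree $Z^*$ of finite words by changing the first letter. Fix $a_1<b_1<o<a_2<b_2$ in $\Omega$. For $k\in K$ define an automorphism $\hat k$ of $Z^*$ by
$$\hat k(a_iw)=a_i\,k(w),\qquad \hat k(b_iw)=b_i\,\hat k(w),\qquad \hat k(zw)=zw\ \text{ for all other } z\in Z.$$
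These automorphisms form a group $\hat K\cong K$. The group $R=\langle K,\hat K\rangle$ is finitely generated and perfect. Write $r_z$ for the automorphism acting as $r$ on $zZ^*$ and trivially elsewhere.

**Lemma 2.** $R=R\wr_ZK$.

*Proof.* The generators of $R$ lie in $R\wr_ZK$. Conversely, let $z\in S=\{a_1,b_1,a_2,b_2\}$. Choose $f\in K$ fixing $z$ with $f(S)\cap S=\{z\}$. Then $[\hat k,f\hat lf^{-1}]$ equals $[k,l]_z$ if $z=a_i$, and $[\hat k,\hat l]_z$ if $z=b_i$. As $K$ is perfect, $R$ contains the copies of $K$ at $a_1,a_2$ and of $\hat K$ at $b_1,b_2$. Conjugating by $K$ gives both copies at every letter. ∎

Let $R_0=K*\hat K$, and let $J$ be the kernel of $R_0\to R$. The recursion lifts to a homomorphism
$$\psi:R_0\to R_0\wr_ZK,\qquad \psi(k)=k,\qquad \psi(\hat k)=k_{a_1}k_{a_2}\hat k_{b_1}\hat k_{b_2}.$$
Let $\ell(r)$ count the $\hat K$-syllables in the normal form of $r\in R_0$.

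**Lemma 3.** *If $1\ne r\in J$, then $\psi(r)\in\bigoplus_ZJ$, and each coordinate $r'$ of $\psi(r)$ satisfies $\ell(r')<\ell(r)$.*

*Proof.* The first claim holds because $r$ acts trivially on $Z^*$. An element with $\ell\le1$ that fixes the first level is conjugate into $\hat K$, which acts faithfully. So $\ell(r)\ge2$. Each coordinate $r'$ is a product of at most $\ell(r)$ elements of $K\cup\hat K$. Syllables alternate, so $\ell(r')\le\lceil\ell(r)/2\rceil<\ell(r)$. ∎

### 2.3 The group Γ

Form a tree $\mathcal T$ by joining the roots $v,v'$ of two copies of $Z^*$ by an edge $e$. Then $R\times R$ acts on $\mathcal T$ and is normalised by the involution $\sigma$ exchanging the copies.

Rename each word $w$ of the second copy as $ow$. The vertices other than $v$ then form $\Omega Z^*$, so $W=R\wr_\Omega P$ acts faithfully on $\mathcal T$, fixing $v$. By Lemma 2, the stabiliser of $e$ in $W$ is $(R\wr_ZK)\times R=R\times R$. Define
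$$W'=\sigma W\sigma,\qquad \Gamma=\langle W,W'\rangle.$$

The groups $W,W'$ are transitive on the edges at $v,v'$ respectively, and they have the same stabiliser of $e$. So the natural map from the Bass–Serre tree of $W*_{R\times R}W'$ to $\mathcal T$ is a local isomorphism, hence an isomorphism. The kernel of the amalgam's action lies in $W$, so it is trivial. Thus
$$\Gamma=W*_{R\times R}W',\qquad \Gamma_v=W,\qquad \Gamma_e=R\times R.$$
In particular $\Gamma$ is edge-transitive and preserves the bipartition of $\mathcal T$.

A *half-tree* $Y$ is a component of the complement of an open edge. Let $\Gamma(Y)$ be the subgroup fixing all vertices outside $Y$. For the two half-trees at $e$ these subgroups are the factors of $R\times R$. Hence every $\Gamma(Y)$ is isomorphic to $R$.

**Lemma 4.**

1. *If two distinct edges at a vertex $w$ cut off half-trees $Y_1,Y_2$ containing $w$, then $\Gamma_w=\langle\Gamma(Y_1),\Gamma(Y_2)\rangle$.*
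2. *$\mathrm{Fix}(g^n)=\mathrm{Fix}(g)$ for all $g\in\Gamma$ and $n\ne0$. In particular $\Gamma$ is torsion-free.*

*Proof.* (1) Using $\Gamma$ and $\sigma$, assume $w=v$. If the edges correspond to $\omega_1,\omega_2\in\Omega$, then $\Gamma(Y_i)=R\wr_{\Omega\setminus\{\omega_i\}}\mathrm{Stab}_P(\omega_i)$. These two groups generate $W$.

(2) Suppose $g^n$ fixes $w$ but $g$ does not. Then $g$ fixes some vertex, and we let $w'$ be the one nearest to $w$. The first edge of $[w',w]$ has a finite $\langle g\rangle$-orbit of size greater than one. This is impossible, because $\Gamma_{w'}$ preserves a linear order on the edges at $w'$. ∎

### 2.4 Γ is simple

We use the commutator argument of Higman and Tits. Let $1\neq n\in N\trianglelefteq\Gamma$, and take a vertex $w\ne nw$. Let $Y$ be a component of $\mathcal T\setminus\{w\}$ containing neither $nw$ nor $n^{-1}w$. Then $nY\cap Y=\emptyset$, so $[a,b]=[[a,n],b]\in N$ for all $a,b\in\Gamma(Y)$. As $\Gamma(Y)$ is perfect, it lies in $N$.

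There are two $\Gamma$-orbits of half-trees, and $Y$ contains members of both. So $N$ contains $\Gamma(Y')$ for every half-tree $Y'$. Lemma 4(1) gives $N=\Gamma$.

### 2.5 Γ is finitely presented

Contraction is used here much as in Nekrashevych's presentations of Röver–Nekrashevych groups.

By Cornulier [Cor, Theorem 1.1], $A\wr_XB$ is finitely presented if $A$ and $B$ are, the point stabilisers are finitely generated, and $B$ has finitely many orbits on $X^2$. So $W_0=R_0\wr_\Omega P$ is finitely presented.

Define $\alpha,\beta:R_0\to W_0$ by $\alpha(r)=r_o$ and $\beta(r)=\psi(r)$. Take a second copy $(W_0',\alpha',\beta')$ and put
$$\Gamma_0=\langle W_0,W_0'\mid \alpha(r)=\beta'(r),\ \alpha'(r)=\beta(r)\quad(r\in R_0)\rangle.$$
It suffices to impose these relations on generators of $R_0$, so $\Gamma_0$ is finitely presented.

Killing $\alpha(J)$ and $\alpha'(J)$ turns this into the amalgam presentation of $\Gamma$. We show by induction on $\ell(r)$ that $\alpha(r)=\alpha'(r)=1$ already holds in $\Gamma_0$ for $r\in J$. Let $r\neq 1$. By Lemma 3, $\alpha(r)=\beta'(r)$ is a product of conjugates of elements $\alpha'(r')$ with $r'\in J$ and $\ell(r')<\ell(r)$. So $\alpha(r)=1$, and symmetrically $\alpha'(r)=1$. Hence $\Gamma\cong\Gamma_0$.

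### 2.6 Γ is 2-generated

We adapt the spacing trick of B. H. and H. Neumann. By edge-transitivity there is a translation $g\in\Gamma$ of length 2 whose axis contains $v$. Let $A$ and $B$ be the components of $\mathcal T\setminus\{v\}$ containing its repelling and attracting ends. Let $Y$ be a component lying strictly between them in the order of $\Omega$.

Choose $p\in P$ fixing $B$ pointwise with $pA=Y$. Choose $q\in P$ fixing $A$ pointwise with $qB=Y$. Let $r^{(1)},\dots,r^{(l)}$ generate $\Gamma(Y)$. In this subsection write $f_i=g^ifg^{-i}$ for elements and $X_i=g^iX$ for half-trees. Put $m_j=2^j$ and
$$a=p_{m_0}\,r^{(1)}_{m_1}\cdots r^{(l)}_{m_l}\,q_{m_{l+1}}.$$
The factors have disjoint supports. We claim that $H=\langle a,g\rangle$ equals $\Gamma$.

Let $L=\langle a_{-m_1},\dots,a_{-m_l}\rangle\le H$. The factors of these generators have subscripts $m_k-m_j$. Those with subscript $0$ are the $r^{(j)}$, and each non-zero subscript occurs at most once. Let $L^-$ and $L^+$ be generated by the factors with negative and positive subscripts respectively. They are supported in $A$ and $B$. So $L\le L^-\times\Gamma(Y)\times L^+$, and $L$ projects onto $\Gamma(Y)$.

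The group $L^-$ is soluble. To see this, adjoin its generators in increasing order of subscript. On reaching subscript $i$, the group $M$ generated so far is supported in $A_i$. If the new generator is supported in $Y_i$, it commutes with $M$. Otherwise it is $p_i$, whose powers move $A_i$ to pairwise disjoint half-trees, and we obtain $M\wr\mathbb Z$. Both operations preserve solubility. Symmetrically, $L^+$ is soluble.

Since $\Gamma(Y)$ is perfect, some term of the derived series of $L$ equals $\Gamma(Y)$. Thus $H$ contains every $\Gamma(Y_i)$. As $aA_{m_0}=Y_{m_0}$ and $aB_{m_{l+1}}=Y_{m_{l+1}}$, it also contains every $\Gamma(A_i)$ and $\Gamma(B_i)$.

Each half-tree cut off by an edge of the axis lies in some $A_i$ or $B_i$. By Lemma 4(1), $H$ contains the stabilisers of two adjacent vertices. So $H=\Gamma$.

### 2.7 An element with no mate

Choose $x\in F\le W$ with no fixed point in $\Omega$. Then $\mathrm{Fix}(x^n)=\{v\}$ for all $n\ne0$. Let $y\notin W$.

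*Case 1: some $y'=x^ny$ fixes a vertex.* Let $w$ be the point of $\mathrm{Fix}(y')$ nearest to $v$, so $w\ne v$. Let $X$ be the component of $\mathcal T\setminus\{w\}$ containing $v$. Every non-zero power of $x$ maps the complement of $X$ into $X$. By Lemma 4(2), every non-zero power of $y'$ maps $X$ into its complement. By ping-pong, $\langle x,y\rangle=\langle x,y'\rangle$ is free of rank two.

*Case 2: no $x^ny$ fixes a vertex.* Let $w_\pm$ be the midpoint of $[v,y^{\pm1}v]$. These are vertices, and $yw_-=w_+$. The vertices $x^nw_\pm$ lie at the same positive distance from $v$. They are pairwise distinct, since $x^nw_+=w_-$ would make $x^ny$ fix $w_-$.

Put $C_\pm=\{w:w_\pm\in[v,w]\}$. The sets $x^nC_\pm$ are pairwise disjoint and omit $v$. Also $y^{\pm1}$ maps the complement of $C_\mp$ into $C_\pm$. By induction, a reduced word beginning $x^ny^{\pm1}$ sends $v$ into $x^nC_\pm$. So $x,y$ freely generate a free group.

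The simple group $\Gamma$ is not free and is not equal to $W$. Hence $x$ has no mate, and Theorem A is proved. ∎

## 3. Quotients in which all mates are controlled

For Theorem B we must create prescribed generating pairs without creating unwanted ones.

**Proposition 5.** *Let $E$ be a torsion-free hyperbolic group with non-cyclic subgroups $K_0,\dots,K_l$. Call a subgroup **large** if it contains a conjugate of some $K_j$. Let $\emptyset\ne\Xi\subset E\setminus\{1\}$ and $\mathcal C\subset E$ be finite, and let $d\ge2$.*

*Suppose that each non-large $\langle x,y\rangle$, with $x\in\Xi$ and $y\in E$, is free, is quasiconvex, and contains no finite-index subgroup of a conjugate of any $K_j$.*

*Then there are an epimorphism $\pi$ onto a torsion-free hyperbolic group $Q$, and a set $\mathcal D\subset E$ containing $\mathcal C$ and every $\langle x\rangle$ with $x\in\Xi$, such that:*

*(a) $\pi(K_j)=Q$ for all $j$, and $Q$ is generated by $d$th powers;*

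*(b) $\pi$ is injective on $\mathcal D$, and if $w\in\mathcal D$ and $c\in\mathcal C$ have conjugate images, then they are conjugate in $E$;*

*(c) for $x\in\Xi$ and $y\in Q$, either $\langle\pi x,y\rangle$ is free and quasiconvex, or $y=\pi\tilde y$ for some $\tilde y\in\mathcal D$ with $\langle x,\tilde y\rangle$ large.*

### 3.1 Tools

Fix a finite generating set $S$ of $E$. For $g\ne1$, let $\tau(g)$ be its stable translation length and $A_g$ a geodesic joining its fixed points at infinity. Elements are *commensurable* if they have conjugate non-trivial powers.

We use the Morse lemma, the local-to-global principle for quasigeodesics, and the following facts. The first three are standard (see [Ol]), and the fourth is due to Minasyan [Mi].

**(H1)** $\mathrm{dist}(w,g^nw)=|n|\tau(g)+2\,\mathrm{dist}(w,A_g)$ for $n\ne0$, up to an error depending only on $E$.

**(H2)** If $fA_p$ and $f'A_q$ stay $D$-close for longer than a constant depending on $p,q,D$, then $fpf^{-1}$ and $f'qf'^{-1}$ have a common non-trivial power. Each non-trivial element lies in a unique maximal cyclic subgroup, which is malnormal.

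**(H3)** A non-cyclic subgroup contains infinitely many pairwise non-commensurable elements.

**(H4)** Suppose $H_1,\dots,H_n$ are quasiconvex and all their conjugates meet a subgroup $K$ in infinite index. Then some $1\ne k\in K$ has no non-trivial power conjugate into any $H_i$.

Let $\mathcal R$ be a finite set of geodesic words, closed under inversion and cyclic shifts. It satisfies $C_1(\varepsilon,\mu,\rho_0)$ if its words have length at least $\rho_0$ and the following holds. Let $U$ be a prefix of $R\in\mathcal R$, and let $|Y|,|Z|\le\varepsilon$. Suppose that, in $E$, either $YUZ$ equals a prefix $U'$ of some $R'\in\mathcal R$ with $YRY^{-1}\ne R'$, or $YU^{\pm1}Z$ equals a subword $U'$ of $R$ disjoint from $U$. Then $|U|,|U'|<\mu|R|$.

**Olshanskii's theorem** ([Ol, Lemmas 6.6, 6.7, 7.2]; see also [OOS, Lemma 4.6]). *For each sufficiently small $\mu>0$ there are $\varepsilon,\rho_0$ such that $C_1(\varepsilon,\mu,\rho_0)$ implies the following.*

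- *The group $Q=E/\langle\langle\mathcal R\rangle\rangle$ is torsion-free and hyperbolic.*
- *Suppose a loop in the Cayley graph of $Q$ has at most four sides, labelled by $E$-geodesic words, and its label is non-trivial in $E$. Then some loop labelled by an $R\in\mathcal R$ (a **cell**) has disjoint arcs contiguous to the sides, of total length greater than $(1-23\mu)|R|$. There is at most one arc per side, and the arcs have the same cyclic order and orientation as the sides.*

Here an arc is *contiguous* to a side if the arc, a subpath of the side, and two paths of length at most $\varepsilon$ form a loop whose label is trivial in $E$.

### 3.2 Barbells

Fix $x\in\Xi$. The *barbell* of a pair $(h,c)\in E^2$ is a labelled graph. It has a loop $x$ at the base vertex, an arc $h$ leaving that vertex, and a loop $c$ at the other end of the arc, all spelled by geodesic words. It represents $y=hch^{-1}$, and its *size* is $|h|+|c|$. It is *minimal* if no smaller barbell represents an element of $\langle x\rangle y^{\pm1}\langle x\rangle$.

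**Lemma 6.** *There are $B_0$ and $\Lambda$ such that, in every minimal barbell of size greater than $B_0$, each reduced path has a $(\Lambda,\Lambda)$-quasigeodesic label.*

*Proof.* Write $\approx$ for equality up to an error depending only on $E$ and $\Xi$. By (H1),
$$|h|+|c|\approx|h|+2\,\mathrm{dist}(h,A_y)+\tau(y).$$
So the least size of a barbell representing $y$ is $\approx\kappa(y):=\mathrm{dist}(1,A_y)+\tau(y)$.

Minimality therefore gives $\mathrm{dist}(h,A_y)\approx0$ and $|h|\approx \mathrm{dist}(1,A_y)$. It also makes $h$ shortest in $\langle x\rangle h$, so $\mathrm{dist}(h,A_x)\approx|h|$. By (H1), the words $h^{-1}x^ah$ and $hc^bh^{-1}$ with $a,b\ne0$ are uniform quasigeodesics. Every reduced path of length at most $|h|$ lies in one of them. If $|h|$ exceeds a suitable constant, the local-to-global principle finishes the proof.

Otherwise $|y|\approx\kappa(y)\approx|c|$, and this is large. It now suffices to show that the words $y^{\pm1}x^ay^{\pm1}$, with $a\ne0$ and independent signs, are uniform quasigeodesics. We can then apply the same principle at scale $|c|$.

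By minimality $|x^ay^{\pm1}|\ge|h|+|c|$ for all $a$, so $\mathrm{dist}(y^{\pm1},A_x)\approx|y|$. Hence the Gromov products at both ends of $x^a$ are bounded, which deals with large $|a|$.

For bounded $a$, (H1) gives $|y^{\mp1}x^ay^{\pm1}|\approx2|y|$. Put $y'=yx^a$. Then
$$|y|\approx|y'|\approx\kappa(y')+\mathrm{dist}(1,A_{y'}),$$
while minimality gives $\kappa(y')\ge|y|-\text{const}$. So $\mathrm{dist}(1,A_{y'})\approx0$, and $|yx^ay|\approx|y'^2|\approx2|y|$. Inversion gives the remaining case. ∎

### 3.3 Proof of Proposition 5

**Step 1: choices.** Fix $m\ge10^5$ so large that Olshanskii's theorem applies with $\mu=2/m$. By (H3), choose a set $\Pi=\bigsqcup_j\Pi_j$ of pairwise non-commensurable elements with $\Pi_j\subset K_j$ and $|\Pi_j|=3m|S|+l+1$.

Let $N$ be a parameter, chosen last and sufficiently large. The symbol $O(1)$ denotes a bound independent of $N$, and paths *fellow-travel* if they stay $O(1)$-close. The *block* $g^*$ is a geodesic word for $g^n$, where $n=d\lceil N/(d\tau(g))\rceil$. It has length $N+O(1)$.

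Consider a path $p_1^*\cdots p_m^*$ with distinct $p_i\in\Pi$. The Gromov products at its corners are bounded in terms of $\Pi$. So there is a constant $D$, depending only on $E,\Pi,\Lambda$, such that for large $N$:

> **(†)** A $(\Lambda,\Lambda)$-quasigeodesic that fellow-travels this path contains consecutive subpaths $\gamma_2,\dots,\gamma_{m-1}$, where $\gamma_i$ fellow-travels $p_i^*$ and lies within $D$ of a translate of $A_{p_i}$.

The constant $D$ does not depend on the initial fellow-travelling constant, because the first and last blocks are omitted.

By (H2), fix $L$ such that no $(\Lambda,\Lambda)$-quasigeodesic of length $L$ lies within $D$ of translates of $A_p$ for two different $p\in\Pi$. Put $B=\max(B_0,2L)$.

Apply (H4) to the finitely many non-large subgroups $\langle x,y\rangle$ with $x\in\Xi$ and $|y|\le2B$. This gives elements $k_j\in K_j$. Discard from $\Pi$ the at most $l+1$ elements commensurable with some $k_j$. For each $j$ and each $\xi\in S$ form the relator
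$$\xi^{-1}\,U_1k_j^*\,U_2k_j^*\,U_3k_j^*.$$
Here each $U_i$ is a product of $m$ blocks $p^*$ with $p\in\Pi_j$, and no $p$ is used twice in the whole family of relators. Let $Q$ be the quotient of $E$ by these relators. Then (a) holds.

Let $\mathcal R$ be obtained by choosing a shortest conjugate of each relator and closing under inversion and cyclic shifts. Its words are geodesic and have length $\rho+O(1)$, where $\rho=3(m+1)N$. For a relator $r$, the line $\lambda_r$ through $1$ labelled $\cdots rrr\cdots$ is a quasigeodesic, uniformly in $N$. The periodic line of each corresponding word of $\mathcal R$ fellow-travels a translate of $\lambda_r$.

**Step 2: small cancellation.** *If $f\lambda_r$ and $f'\lambda_{r'}$ fellow-travel for length $4N$, then $r=r'$ and $f^{-1}f'\in\langle r\rangle$.*

The common stretch contains a corner $p^*q^*$ of the first line, with $p,q\in\Pi$, at distance at least $N/3$ from its ends. By (H2), the second line has blocks $p^*$ and $q^*$ there too. So $r=r'$.

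Translate so that the first corner is at $1$. The element $f'r^nf^{-1}$ carrying it to the second corner lies in the maximal cyclic subgroups containing $p$ and $q$, again by (H2). It is therefore trivial, which proves the claim.

In particular:

> **(‡)** Two disjoint subwords of a word of $\mathcal R$, of length at least $4N$, cannot label fellow-travelling paths, in either direction.

As $\mu\rho>6N$, the condition $C_1(\varepsilon,\mu,\rho_0)$ holds. Thus $Q$ is torsion-free and hyperbolic, and the contiguous arcs in Olshanskii's theorem cover all but $139N$ of the cell.

Say that a geodesic of $E$ has an *overlap* of length $n$ if a subword of length $n$ of a word of $\mathcal R$ labels a path whose endpoints are within $\varepsilon$ of the geodesic. Overlaps of $Q$-geodesic words have length at most $\rho/2+O(1)$.

**Step 3: undistorted words.** *If all overlaps of an $E$-geodesic word $w$ are shorter than $\rho-1000N$, then $|w|\le\rho|w|_Q$.*

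Induct on $|w|_Q$. Let $w'$ be a $Q$-geodesic word for $\pi w$. If $w=w'$ in $E$, we are done.

Otherwise apply Olshanskii's theorem to the bigon. The cell has an arc longer than $860N$ contiguous to $w'$. That arc has length at most $\rho/2+O(1)$, so the cell also has an arc contiguous to $w$.

Write $w=w_1w_2w_3$ and $w'=w_1'w_2'w_3'$, with the contiguous subpaths in the middle. Then
$$|w_2|\le\rho,\qquad |w_2'|>800N,\qquad |w_i|_Q\le|w_i'|+140N\quad(i=1,3).$$
So $|w_1|_Q+|w_3|_Q<|w|_Q$, and induction gives the claim.

**Step 4: proof of (b).** Let $\mathcal B$ be a ball of radius at least $2B$ containing $\mathcal C$, and put $\mathcal D=\bigcup_{x\in\Xi}\langle x\rangle\mathcal B\langle x\rangle$.

A geodesic for an element of $\mathcal D$ stays $O(1)$-close to the union of two translates of some $A_x$. Consecutive blocks are powers of non-commensurable elements, so by (H2) its overlaps have length at most $7N$. Olshanskii's theorem for bigons now shows that $\pi$ is injective on $\mathcal D$. Hence $Q\ne1$, and by (a) the group $Q$ is not free.

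Suppose $w=fcf^{-1}$ holds in $Q$ but not in $E$, where $w\in\mathcal D$, $c\in\mathcal C$ and $f$ is a $Q$-geodesic word. The resulting quadrilateral has a cell. Its arcs on $w$ and $c$ have length at most $7N$, so its arcs on $f$ and $f^{-1}$ both have length at least $\rho/2-155N$.

Consider the two corresponding subpaths of $f$ and $f^{-1}$. Their ends nearer to $c$ are at most $150N$ apart in $Q$. As $f$ is $Q$-geodesic, the positions of these ends in the word $f$ differ by at most $150N+|c|$. So the two subwords of $f$ share a subword longer than $\rho/4$. This contradicts (‡).

**Step 5: proof of (c).** Given $x\in\Xi$ and $y\in Q$, choose $(h,c)$ of least size with
$$\pi(hch^{-1})\in\langle\pi x\rangle\, y\,\langle\pi x\rangle.$$
Its barbell $\Delta$ is minimal. The subgroup $H=\langle x,hch^{-1}\rangle$ maps onto $\langle\pi x,y\rangle$.

If the size is at most $B$ and $H$ is large, the second alternative of (c) holds. In every other case $H$ is free and quasiconvex, by hypothesis or by Lemma 6. We show that geodesics between elements of $H$ then have no overlap of length at least $\rho-1000N$. By Step 3, $\pi|_H$ is then injective with undistorted image, which gives the first alternative.

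Suppose there is such an overlap. It fellow-travels a whole section $U_ik_j^*$ of a relator.

*Size at most $B$.* A translate of $k_j^*$ stays $O(1)$-close to $H$. By the pigeonhole principle, a non-trivial power of $k_j$ is conjugate into $H$. This contradicts the choice of $k_j$.

*Size greater than $B$.* We use the shortening move of Arzhantseva and Olshanskii [AO]. By Lemma 6, the overlap fellow-travels the label of a reduced path $\gamma$ in $\Delta$. In $Q$ this label equals a word $\eta$ of length at most $1000N+O(1)$. Let $\gamma_2,\dots,\gamma_{m-1}$ be the subpaths given by (†).

Since $|h|+|c|>2L$, any reduced path of length $4L$ starting at a branch vertex contains one of at most six paths of length $L$. These are the initial segments of $x^{\pm\infty}$, of $c^{\pm\infty}$ and, if $|h|\ge L$, of $h^{\pm1}$. By the choice of $L$, each occurs, in either direction, in at most one $\gamma_i$. So at most six of the $\gamma_i$ meet a branch vertex.

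Hence at least $(m-8)/7$ consecutive $\gamma_i$ form an embedded subarc $\alpha$ of $h$ or $c$. Delete five of them from each end to obtain $\alpha'$. Then $|\alpha'|>10^4N$.

The path $\gamma$ runs along $\alpha'$ only once. A second visit would have to traverse one of the two deleted end portions again, contradicting (‡). So $\gamma=\gamma'\alpha'\gamma''$, where $\gamma'$ and $\gamma''$ avoid the interior of $\alpha'$.

Form $\Delta'$ by removing that interior and adding an arc labelled $\eta$ from the start of $\gamma$ to its end. Sending $\alpha'$ to $\gamma'^{-1}\eta\gamma''^{-1}$ defines a homotopy equivalence $\Delta\to\Delta'$. It fixes the $x$-loop and preserves labels in $Q$. The graph $\Delta'$ has fewer than $|h|+|c|$ edges.

Choose a spanning tree of $\Delta'$ containing all but one edge of the $x$-loop. It gives a basis $(x,h'c'h'^{-1})$ of $\pi_1\Delta'$ with $|h'|+|c'|<|h|+|c|$. By Nielsen's theorem, if $(x,y_1)$ and $(x,y_2)$ are bases of a free group, then $y_2\in\langle x\rangle y_1^{\pm1}\langle x\rangle$. So one of the pairs $(h',c'^{\pm1})$ contradicts the choice of $(h,c)$. ∎

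## 4. Proof of Theorem B

### 4.1 States and moves

Let $\Phi$ be the free group on $t,b$. A *state* consists of a non-cyclic torsion-free hyperbolic quotient $G$ of $\Phi$ and a finite set $\Xi\subset G\setminus\{1\}$ such that:

**(I1)** every proper subgroup $\langle x,y\rangle$ with $x\in\Xi$ is free, quasiconvex and of infinite index;

**(I2)** $\langle x\rangle\cap\langle x'\rangle=1$ for distinct $x,x'\in\Xi$;

**(I3)** $t$ is not conjugate into $\langle x\rangle$ for any $x\in\Xi$.

A *move* applies Proposition 5 to $E=G*\langle z\rangle$ with $K_0=G$. There are three kinds, in which $g_1,\dots,g_k$ denote non-trivial elements of $G$.

- **Move N:** there are no further $K_j$ (so $k=0$), and $z$ is added to $\Xi$.
- **Move S:** $K_j=\langle g_j,z\rangle$ for $1\le j\le k$.
- **Move U:** $K_j=\langle g_j,ztz^{-1}\rangle$ for $1\le j\le k$.

**Lemma 7.** *The subgroup hypothesis of Proposition 5 holds in each move. Moreover:*

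1. *In move N, no subgroup $\langle z,y\rangle$ is large.*
2. *If $x\in\Xi\cap G$ and $y\in G$, then $\langle x,y\rangle$ is large only if it equals $G$.*
3. *If $y\notin G$, then $\langle x,y\rangle$ is large for at most $k$ elements $x\in\Xi\cap G$. For each such $x$, some $g_j$ is conjugate in $G$ into $\langle x\rangle$. In move S, if such an $x$ exists, then $y$ is not conjugate into $G$.*

*Proof.* The group $E$ acts on the tree with vertices $fG$ and, for each $f\in E$, an edge $f$ from $fG$ to $fzG$. The action on edges is free and transitive. Let $v$ be the vertex $G$, and let $H=\langle x,y\rangle$.

Suppose $H\le G$. Then $H$ meets the other conjugates of $G$ trivially. For $j\ge1$, no finite-index subgroup of $K_j$ fixes a vertex. So (I1) gives the hypothesis, and (2) follows.

Otherwise $H$ fixes no vertex. By the theorems of Kurosh and Grushko, its vertex stabilisers are cyclic and $H$ is free. Cyclic subgroups of $G$ are undistorted, so free product normal forms show that $H$ is undistorted, hence quasiconvex. Also $H$ contains no finite-index subgroup of a conjugate of $G$. This settles move N.

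Now let $x\in G$ and $y\notin G$, and suppose $H$ contains a finite-index subgroup of $fK_jf^{-1}$ with $j\ge1$. Let $T_H$ be the union of the $H$-translates of $[v,yv]$. It is a subtree, and it contains every vertex with non-trivial $H$-stabiliser. By Grushko's theorem, in the graph of groups $H\backslash T_H$,
$$\#\{\text{non-trivial vertex groups}\}+\text{first Betti number}\le2.$$

The edges $fK_j$ form a subtree all of whose vertices have non-trivial $H$-stabiliser. By the inequality, its image in $H\backslash T_H$ is a single edge. This edge carries all non-trivial vertex groups and all cycles. Its preimage is therefore a subtree containing $Hv$, and so equals $T_H$.

Thus $H$ is transitive on the edges of $T_H$. Since $E$ acts freely on edges, $fK_jf^{-1}\le H$. So $H$ is large, and the hypothesis is verified.

By this transitivity we may take $f$ to be the first edge of $[v,yv]$, which depends only on $y$. Exactly one of $f$ and $fz$ lies in $G$; call it $a$. The group $H\cap G$ is cyclic and contains the basis element $x$ of $H$, so it equals $\langle x\rangle$.

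In move U, the case $a=fz$ would give $ata^{-1}\in\langle x\rangle$, contrary to (I3). In all other cases $ag_ja^{-1}\in\langle x\rangle$. By (I2), each $j$ serves at most one $x$. Finally, in move S the group $H$ contains a conjugate of $z$, so $y$ has non-zero exponent sum in $z$. This proves (3). ∎

We always include $t$ in $\mathcal C$. Then a move produces a new state $(Q,\pi\Xi)$, and $G\to Q$ is onto by (a). Conditions (I2) and (I3) follow from (b). Condition (I1) follows from (a) and (c), because $Q$ is torsion-free and not free, hence not virtually free by Stallings' theorem.

After move S, the $g_j$ have a common mate. After move U, they have a common mate conjugate to $t$. After move N, the element $\pi z$ has no mate.

### 4.2 Promises

A *promise* is a statement of one of two kinds about a specified set $Y\subset\Xi$:

- $|Y|=s+1$, and $Y$ has no common mate;
- $|Y|=u+1$, and $Y$ has no common mate conjugate to a specified element $c$.

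We include all specified elements $c$ in $\mathcal C$.

**Lemma 8.** *True promises remain true after move N, after move S with $k\le s$, and after move U with $k\le u$.*

*Proof.* Suppose $y\in Q$ breaks a promise. As $Q$ is not free, (b) and (c) give a single lift $\tilde y\in\mathcal D$ such that $\langle x,\tilde y\rangle$ is large for all $x\in Y$. For a promise of the second kind, $\tilde y$ is conjugate to $c$ in $E$.

If $\tilde y\in G$, then by Lemma 7(2) the promise was already false in $G$. Here we use that $G$ is a retract of $E$, so elements of $G$ conjugate in $E$ are conjugate in $G$.

If $\tilde y\notin G$, Lemma 7(3) gives $|Y|\le k\le s$. So the promise is of the second kind. The same lemma excludes move S. In the other moves $k\le u<|Y|$, a contradiction. ∎

Whenever the relevant size $s+1$ or $u+1$ is finite, we can create a new true promise, for any $c$. Perform that many moves N, and let $Y$ consist of the new elements of $\Xi$. The last of these has no mate at all.

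### 4.3 The limit group

Start from the state $(\Phi,\emptyset)$ and perform one move N. If $s<\infty$, create a promise of the first kind. Then carry out the following countably many tasks in a single sequence, using $d=n+1$ in the $n$th move.

1. For each non-empty finite tuple in $\Phi$ of length at most $s$: if its entries are currently non-trivial, apply move S to it.
2. For each non-empty finite tuple of length at most $u$: do the same with move U.
3. If $u<\infty$, then for each $c\in\Phi$: create a promise of the second kind for $c$.
4. If $s=0$, let $\{x_0\}$ be the set in the first promise. For each $g\in\Phi$ that is currently non-trivial: apply move S to one non-trivial element of its normal closure that is not commensurable with $x_0$.

The element in task 4 exists by (H3), since a non-trivial normal subgroup of a non-cyclic torsion-free hyperbolic group is non-cyclic. That move also preserves all promises, by the proof of Lemma 8 and the last two assertions of Lemma 7(3).

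Let $G$ be the direct limit. It is 2-generated and torsion-free. Elements of $\Xi$ are non-trivial at every stage, hence in $G$. So $G$ is infinite.

Tasks 1 and 2 give $s(G)\ge s$ and $u(G)\ge u$, the latter using the conjugacy class of $t$. Any instance of generation or conjugacy in $G$ already holds at a finite stage. So all promises are true in $G$, which gives $s(G)\le s$ and $u(G)\le u$.

Finally, $G$ is generated by $d$th powers for every $d$. Its finitely generated abelianisation is therefore divisible, hence trivial. By task 1 or task 4, every non-trivial normal subgroup contains an element with a mate. The corresponding quotient is cyclic and perfect, hence trivial. So $G$ is simple. ∎
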